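# A short proof of the three-term strong-field expansion for the magnetic Robin Laplacian outside a disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helffer, Kachmar and Nicoleau proved a three-term, flux-dependent expansion for the ground state energy of the magnetic Robin Laplacian outside the unit disk, as the field $b$ tends to infinity. We give a short, self-contained proof, with the same remainder and the same uniformity. We fix the energy and solve for the Robin parameter. For each angular momentum, this parameter is given by the mean of an explicit probability density, which is smooth in $h=b^{-1/2}$ up to and including $h=0$. The expansion then follows from Taylor's formula. We also obtain closed formulas for the constants in the third term.

## 1. Introduction

### The theorem

Let $\Omega=\{x\in\mathbb R^2:|x|>1\}$. For $b>0$ and $\nu,\gamma\in\mathbb R$, put $\mathbf A(x)=\bigl(\frac b2+\frac{\nu}{|x|^2}\bigr)(-x_2,x_1)$ and

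$$
\mu(b,\nu,\gamma)=\inf_{\psi\neq0}\frac{\|(-i\nabla-\mathbf A)\psi\|_{L^2(\Omega)}^2+\gamma b^{1/2}\|\psi\|^2_{L^2(\partial\Omega)}}{\|\psi\|^2_{L^2(\Omega)}} .
$$

The infimum is taken over the form core $C_c^\infty(\overline\Omega)$.

Let $\Theta(\gamma)$ be the de Gennes function. It is the infimum over $\delta\in\mathbb R$ of the lowest eigenvalue of $-\partial_t^2+(t-\delta)^2$ on $(0,\infty)$, with boundary condition $u'(0)=\gamma u(0)$. Lemma 3 below reproves that $\Theta$ is smooth, that $\Theta'>0$, and that $\Theta(\gamma)+\gamma^2>0$. Set

$$
\xi(\gamma)=\sqrt{\Theta(\gamma)+\gamma^2},\qquad P(\gamma)=\frac{1-\gamma\,\xi(\gamma)}3,\qquad \mathcal C(\gamma)=P(\gamma)\,\Theta'(\gamma).
$$

**Theorem** (Helffer–Kachmar–Nicoleau [HKN, Theorem 1.1])**.** *There are smooth functions $\mathcal C_0,\mathcal C_1:\mathbb R\to\mathbb R$ such that, as $b\to+\infty$,*

$$
\mu(b,\nu,\gamma)=\Theta\, b+\mathcal C\, b^{1/2}+\xi\,\Theta'\inf_{m\in\mathbb Z}\Bigl[\bigl(m-\nu-\tfrac b2-b^{1/2}\xi-\mathcal C_0\bigr)^2+\mathcal C_1\Bigr]+O(b^{-1/2}),
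$$

*where all coefficients are evaluated at $\gamma$. The remainder is uniform in $\nu\in\mathbb R$ and locally uniform in $\gamma\in\mathbb R$.*

### Earlier work

Fournais and Helffer [FH] proved the three-term expansion for the Neumann problem inside the disk. Fournais and Sundqvist [FS] treated the exterior Neumann problem with flux. For the Robin problem with $\nu=0$, the first two terms follow from Kachmar [K] and from Fahs, Le Treust, Raymond and Vũ Ngọc [FLRV].

To my knowledge, the only previous proof for all $\gamma$ and $\nu$ is that of [HKN]. It takes three inputs from earlier work, adapting them to nonzero flux where needed:

- the spectral theory and moment identities of the de Gennes operator;
- the two-term asymptotics of $\mu$;
- the exponential decay of eigenfunctions away from the boundary.

It then truncates to an annulus, localizes the angular momentum in successive stages, and bounds the second eigenvalue of each relevant fibre. Finally, it constructs a second-order quasimode using the reduced resolvent.

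A separate line of work, going back to Saint-James [SJ], uses confluent hypergeometric functions. Helffer and Léna [HL] combined it with [FH] to obtain further relations in the interior Neumann asymptotics. I borrow two ideas from this line.

- Helffer and Nicoleau [HN1, HN2] obtained two terms of the lowest magnetic Steklov eigenvalue by optimizing a logarithmic derivative at energy zero. In [HN1] they rescale Euler's integral to locate the crossings of consecutive branches.
- Léna and Sundqvist [LS] read the Neumann condition as a condition on the mean of Euler's weight. They also note that raising the angular momentum multiplies this weight by a linear factor. They use these facts to prove monotonicity results inside the disk.

### What is new

The main contribution is the proof in Sections 2–4. It uses none of the three inputs listed above, and it needs no spectral gap, resolvent or quasimode. It rests on three observations.

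1. Euler's weight can be written so that the half-plane is the regular value $h=0$ of a parameter.
2. A one-step recurrence controls all distant angular momenta at once.
3. One first-order identity, (3) below, yields the radial solution, the recurrence, the de Gennes theory and the coefficient $\mathcal C$.

No result on special functions is assumed.

The argument also evaluates the constants, which [HKN] expresses through matrix elements of a reduced resolvent:

$$
\mathcal C_0=\frac{\gamma+\mathcal C}{2\xi},\qquad
\mathcal C_1=\frac1\xi\Bigl(PP'+\frac{P^2\Theta''}{2\Theta'}-Q\Bigr),\qquad
Q=\frac19\Bigl(\xi-\gamma\xi^2+\frac{\gamma^3}2+\frac{\gamma^2}{4\xi}\Bigr).
\tag{1}
$$

The theorem does not need the value of $Q$. That value is computed in Section 5, which also gives an explicit three-term Steklov expansion.

## 2. The Robin parameter as a function of the energy

### Separation of variables

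Put

$$
h=b^{-1/2},\qquad \Phi=\nu+\tfrac b2,\qquad \delta_m=h(m-\Phi)\quad(m\in\mathbb Z).
$$

We use the coordinate $t\ge0$ defined by $r^2=\rho(t):=1+2ht$. Then

$$
r\,dr=h\,dt,\qquad \partial_r=\frac rh\,\partial_t,\qquad \frac{m-\nu}r-\frac{br}2=\frac{\delta_m-t}{hr}.
$$

Hence the Rayleigh quotient of $u(t)e^{im\theta}$ is $b\,q_{\delta_m,h,\gamma}(u)/\|u\|^2$, where the norm is that of $L^2((0,\infty),dt)$ and

$$
q_{\delta,h,\gamma}(u)=\int_0^\infty\Bigl(\rho\,|u'|^2+\frac{(t-\delta)^2}{\rho}\,|u|^2\Bigr)dt+\gamma|u(0)|^2 .
$$

This form also makes sense at $h=0$, where it is the de Gennes form. Let $E(\delta,h,\gamma)$ be the infimum of $q_{\delta,h,\gamma}(u)/\|u\|^2$ over nonzero $u\in C_c^\infty([0,\infty))$. By Fourier decomposition and by the definition of $\Theta$,

$$
\frac{\mu(b,\nu,\gamma)}b=\inf_{m\in\mathbb Z}E(\delta_m,h,\gamma),\qquad \Theta(\gamma)=\inf_{\delta\in\mathbb R}E(\delta,0,\gamma).
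\tag{2}
$$

### The weight

For $\lambda<1$, $\delta\in\mathbb R$ and $h\ge0$, set $a=(1-\lambda)/2>0$ and

$$
w(s)=s^{a-1}\exp\int_0^s\frac{\delta-ah-\sigma/2}{1+h\sigma}\,d\sigma,\qquad s>0 .
$$

Differentiation gives the basic identity

$$
\bigl(s(1+hs)\,w\bigr)'=\bigl(a+(\delta+h)s-\tfrac12s^2\bigr)\,w .
\tag{3}
$$

Write $\langle\phi\rangle=\int_0^\infty\phi\, w\,ds\big/\int_0^\infty w\,ds$, and define

$$
M=\langle s\rangle>0,\qquad G(\lambda,\delta,h)=\delta-M .
$$

*The function $G$ is $C^\infty$ on $(-\infty,1)\times\mathbb R\times[0,\infty)$.* Indeed, on a compact set of parameters, the integrand in the exponent is bounded above, and it is at most $-c<0$ for large $\sigma$. Thus $w\le Cs^{a-1}e^{-cs}$. Since $1+h\sigma\ge1$, every parameter derivative of $\log w$ is bounded by a polynomial in $s$ and $|\log s|$. We may therefore differentiate under the integral sign to all orders, including at $h=0$.

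In particular, for the derivative $\partial$ with respect to any one parameter,

$$
\partial M=\langle (s-M)\,\partial\log w\rangle .
\tag{4}
$$

The bound on $w$ also shows that boundary terms vanish in all integrations by parts in $s$ below. Integrating (3) gives

$$
\langle s^2\rangle=2a+2(\delta+h)M,\qquad
\operatorname{Var}:=\langle s^2\rangle-M^2=2a+2hM+M(2\delta-M).
\tag{5}
$$

**Lemma 1.** *For $\lambda<1$, $h\geq 0$ and $\delta,\gamma\in\mathbb R$,*

$$
E(\delta,h,\gamma)\ge\lambda\iff\gamma\ge G(\lambda,\delta,h).
$$

*Proof.* Let $H=-\partial_t\,\rho\,\partial_t+(t-\delta)^2/\rho$, and put

$$
f_0(t)=\exp\int_0^t\frac{\delta-x}{\rho(x)}\,dx,\qquad F(t)=\langle e^{-ts}\rangle,\qquad f=f_0F .
$$

The function $f$ is smooth and positive on $[0,\infty)$, and it decays exponentially. Moreover $f(0)=1$ and $f'(0)=\delta-M=G$.

From $\rho f_0'=(\delta-t)f_0$ we get $Hf_0=f_0$. Hence

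$$
\begin{aligned}
(H-\lambda)f&=f_0\bigl[2aF-2(\delta+h-t)F'-\rho F''\bigr]\\
&=2f_0\,\Bigl\langle\bigl(a+(\delta+h)s-\tfrac12s^2-ts(1+hs)\bigr)e^{-ts}\Bigr\rangle=0 .
\end{aligned}
$$

The last equality holds because, by (3), the integrand including its weight is $\partial_s\bigl(s(1+hs)\,w\,e^{-ts}\bigr)$.

Now make Jacobi's substitution $u=fv$, with $v\in C_c^\infty([0,\infty))$. One integration by parts gives

$$
q_{\delta,h,\gamma}(u)-\lambda\|u\|^2=\int_0^\infty\rho f^2|v'|^2\,dt+(\gamma-G)\,|v(0)|^2 .
$$

If $\gamma\ge G$, this is nonnegative for every $u$. If $\gamma<G$, take $v(t)=\chi(t-R)$, where $\chi$ is smooth, equals $1$ on $(-\infty,0]$, and vanishes on $[1,\infty)$. The integral tends to $0$ as $R\to\infty$, so the right side is negative for large $R$. ∎

**Lemma 2.** *For $\lambda$ in a compact subset of $(-\infty,1)$, there is a constant $C$ such that*

$$
G(\lambda,\delta,h)\le C-|\delta|\qquad(\delta\in\mathbb R,\ 0\le h\le1).
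$$

*Proof.* For $\delta\le0$ this follows from $M>0$. Let $\delta\ge0$. By continuity we may assume $h>0$.

Replacing $\delta$ by $\delta+h$ multiplies $w$ by $1+hs$. Therefore

$$
M(\delta+h)-M(\delta)=\frac{h\operatorname{Var}}{1+hM}\ \ge 0,
\tag{6}
$$

with the right side evaluated at $\delta$. By compactness, $M\ge c>0$ for $\delta\in[0,1]$, uniformly in $\lambda$ and $h$. By (6), the same bound holds for all $\delta\ge0$.

Follow the quantity $Y=2\delta-M$ along the steps $\delta\mapsto\delta+h$.

- For $\delta\in[0,h]$ we have $Y\le2$.
- By (6), each step increases $Y$ by at most $2h\le2$.
- If $Y\ge2/c$, then $MY\geq 2$, so (5) gives $\operatorname{Var}\ge2(1+hM)$. By (6), the next step does not increase $Y$.

By induction, $Y\le2+2/c$ for all $\delta\ge0$. Since $G=Y-\delta$, the lemma follows. ∎

## 3. The function $G$ at $h=0$

Write $g(\delta)=G(\lambda,\delta,0)$. Primes on $g$ denote derivatives in $\delta$. The next lemma recovers the facts we need about the de Gennes model, which in their usual form are due to Dauge–Helffer [DH] and Kachmar [K].

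**Lemma 3.** *The function $\Theta$ is a smooth bijection from $\mathbb R$ onto $(-\infty,1)$, with $\Theta'>0$ and $\Theta(\gamma)+\gamma^2>0$. For $\lambda=\Theta(\gamma)$, the function $g$ attains its maximum only at $\xi=\xi(\gamma)$, and*

$$
g(\xi)=\gamma,\qquad g'(\xi)=0,\qquad g''(\xi)=-2\xi .
$$

*Proof.* Fix $\lambda<1$. At $h=0$ we have $w=s^{a-1}e^{\delta s-s^2/4}$. By (4) and (5),

$$
g'=1-\operatorname{Var}=\lambda+g^2-\delta^2,\qquad\text{and so}\qquad g''=2gg'-2\delta .
\tag{7}
$$

With $I(\delta)=\exp\bigl(-2\int_0^\delta g\bigr)$, this says $(Ig')'=-2\delta I$. Thus $Ig'$ is strictly increasing on $(-\infty,0]$ and strictly decreasing on $[0,\infty)$.

By Lemma 2, $g$ has a global maximum point $\zeta$. If $\zeta\le0$, then $g'<0$ to the left of $\zeta$, which is impossible. So $\zeta>0$, and $\zeta$ is the only positive zero of $g'$. By (7), $g''(\zeta)=-2\zeta\neq0$. The implicit function theorem now shows that $\zeta$ and $S(\lambda):=\max g$ are smooth in $\lambda$. By (7) and (4),

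$$
\zeta^2=\lambda+S^2,\qquad S'(\lambda)=\partial_\lambda G(\lambda,\zeta,0)=\tfrac12\bigl\langle(s-M)(\log s-\log M)\bigr\rangle>0 .
$$

Since $S$ is increasing and $S^2>-\lambda$, we have $S\to-\infty$ as $\lambda\to-\infty$. As $\lambda\to1$ with $\delta$ fixed, $\int w\to\infty$ while $\int sw$ stays bounded, so $g(\delta)\to\delta$. Since $\delta$ is arbitrary, $S\to+\infty$. Hence $S:(-\infty,1)\to\mathbb R$ is a diffeomorphism.

By (2) and Lemma 1, for every $\lambda<1$ we have $\Theta(\gamma)\ge\lambda$ if and only if $\gamma\ge S(\lambda)$. Therefore $\Theta=S^{-1}$. For $\lambda=\Theta(\gamma)$ we get $g(\zeta)=\gamma$ and $\zeta^2=\Theta(\gamma)+\gamma^2$, so $\zeta=\xi(\gamma)$. ∎

**Lemma 4.** *For all $\lambda<1$ and $\delta\in\mathbb R$,*

$$
\partial_hG(\lambda,\delta,0)=-\tfrac13\bigl(1-\delta g+(\delta^2-\lambda)g'\bigr).
$$

*In particular, at the point $(\Theta(\gamma),\xi(\gamma),0)$,*

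$$
\partial_hG=-P,\qquad \partial_\delta\partial_hG=2\xi p,\qquad\text{where}\quad p(\gamma):=\frac{\gamma(1+2\gamma\xi)}{6\xi}.
$$

*Proof.* At $h=0$, the definition of $w$ and then (3) give

$$
3\,\partial_hw=\bigl(\tfrac12s^3-\tfrac32\delta s^2-3as\bigr)w=\bigl((\delta-s)\,sw\bigr)'+\bigl((\lambda-\delta^2)s-a\delta\bigr)w .
$$

Insert this in (4), integrate by parts, and use (5) and (7):

$$
3\,\partial_hM=\langle s^2\rangle-\delta M+(\lambda-\delta^2)\operatorname{Var}=2a+\delta M+(\lambda-\delta^2)(1-g').
$$

Substituting $2a=1-\lambda$ and $M=\delta-g$ proves the formula. The two special values follow from Lemma 3 and $\xi^2-\Theta=\gamma^2$. ∎

## 4. Proof of the theorem

We parametrize the energy as $\lambda=\Theta(\tau)$ with $\tau\in\mathbb R$. For $0<h\le1$, put

$$
B(\tau)=\max_{m\in\mathbb Z}G(\Theta(\tau),\delta_m,h).
$$

The maximum exists by Lemma 2, and it also depends on $h$ and $\nu$. By (2) and Lemma 1,

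$$
\mu(b,\nu,\gamma)\ge b\,\Theta(\tau)\iff\gamma\ge B(\tau).
\tag{8}
$$

We expand $B$ and then invert the expansion. All estimates below are uniform for $\nu\in\mathbb R$ and for $\tau,\gamma$ in compact sets. In Steps 1 and 2 we omit the argument $\lambda=\Theta(\tau)$ of $G$, and we evaluate $\xi,P,p$ at $\tau$.

**Step 1. Every maximizing point $\delta_*=\delta_m$ satisfies $\delta_*=\xi+O(h)$.**

The points $\delta_m$ have spacing $h$, so one of them, say $\delta_n$, lies within $h$ of $\xi$. In particular $B(\tau)$ is bounded below. By Lemma 2, the points $\delta_*$, $\delta_n$ and $\xi$ all lie in a fixed compact interval.

By Lemma 3, the quotient $(g(\xi)-g(\delta))/(\delta-\xi)^2$ extends to a continuous positive function of $(\tau,\delta)$. On our compact sets it therefore lies between two positive constants. Since $\partial_\delta\partial_hG$ is bounded there, we also have

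$$
G(\delta,h)-G(\xi,h)=g(\delta)-g(\xi)+O(h|\delta-\xi|).
$$

The inequality $G(\delta_n,h)\le G(\delta_*,h)$ now gives

$$
-Ch^2\le-c(\delta_*-\xi)^2+Ch|\delta_*-\xi|
$$

for some constants $c,C>0$. Hence $\delta_*-\xi=O(h)$.

**Step 2. Taylor expansion.**

Define the smooth function

$$
Q(\tau)=\tfrac12\,\partial_h^2G(\Theta(\tau),\xi,0)+\xi p^2 .
\tag{9}
$$

For bounded $y$, Taylor's formula and Lemmas 3 and 4 give

$$
G(\xi+hy,h)=\tau-hP+h^2\bigl[Q-\xi\,(y-p)^2\bigr]+O(h^3).
$$

The point $\delta_m$ corresponds to $y_m=m-\Phi-\xi/h$. The expansion applies to an index maximizing $G$, by Step 1. It also applies to an index minimizing $|y_m-p|$. With $D(x)=\min_{m\in\mathbb Z}(m-x)^2$, it follows that

$$
B(\tau)=\tau-hP+h^2\bigl[Q-\xi\,D(\Phi+\xi/h+p)\bigr]+O(h^3).
\tag{10}
$$

**Step 3. Inversion.**

From now on, functions written without an argument are evaluated at $\gamma$. Take $\tau=\gamma+hP+h^2\kappa$ with $\kappa$ bounded. Then

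$$
\frac{\xi(\tau)}h+p(\tau)=\frac\xi h+\mathcal C_0+O(h),\qquad\text{where}\quad \mathcal C_0:=\xi'P+p=\frac{\gamma+\mathcal C}{2\xi}.
$$

The last equality uses $2\xi\xi'=\Theta'+2\gamma$. Since $D$ is bounded and Lipschitz, (10) becomes

$$
B(\tau)=\gamma+h^2(\kappa-\kappa_0)+O(h^3),\qquad \kappa_0:=PP'-Q+\xi\,D(\Phi+\xi/h+\mathcal C_0).
$$

The quantity $\kappa_0$ is bounded. Choose $L$ larger than the constant in this $O(h^3)$ for the range $|\kappa-\kappa_0|\le1$. For $h<1/L$, the choices $\kappa=\kappa_0\pm Lh$ give points $\tau_\pm$ with $B(\tau_-)<\gamma<B(\tau_+)$. By (8),

$$
\Theta(\tau_-)\le\frac{\mu(b,\nu,\gamma)}b<\Theta(\tau_+).
$$

Expanding $\Theta$ at $\gamma$, we conclude that

$$
\begin{aligned}
\frac{\mu(b,\nu,\gamma)}b&=\Theta+hP\Theta'+h^2\bigl(\kappa_0\Theta'+\tfrac12P^2\Theta''\bigr)+O(h^3)\\
&=\Theta+h\,\mathcal C+h^2\,\xi\Theta'\bigl[D(\Phi+\xi/h+\mathcal C_0)+\mathcal C_1\bigr]+O(h^3),
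\end{aligned}
$$

where $\mathcal C_1:=\xi^{-1}\bigl(PP'+P^2\Theta''/(2\Theta')-Q\bigr)$. Multiplying by $b=h^{-2}$ proves the theorem. ∎

## 5. Complements

Nothing in this section is needed for the theorem.

### The value of $Q$

**Proposition 5.** *The function $Q$ defined by (9) is given by the formula in (1).*

*Proof.* For $h>0$, the weight is the rescaled Euler weight of Kummer's function $U$:

$$
w=s^{a-1}(1+hs)^{\ell-a}e^{-s/(2h)},\qquad \ell=\frac\delta h+\frac1{2h^2}.
$$

The vector field $X=h^2\partial_h+(1+h\delta)\partial_\delta$ annihilates $\ell$, and direct differentiation gives $Xw=h(sw)'+(s-ah)w$. By (4), $XM=\operatorname{Var}-hM$. Then (5) gives

$$
XG=\lambda+G^2+hG-\delta^2 .
$$

Write $G=g+hg_1+h^2g_2+O(h^3)$, where $g_1$ is given by Lemma 4. Comparing coefficients of $h^2$ yields

$$
g_2'-2gg_2=g_1^2-\delta g_1' .
\tag{11}
$$

Put $V=\delta^2-\lambda$. One solution of (11) is

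$$
\tilde g_2=\tfrac19\Bigl[V^2gg'+\tfrac32\delta Vg'-\bigl(\delta^2+\tfrac12V\bigr)g+\delta(1-V^2)\Bigr].
$$

Indeed, by $g^2=g'+V$ and $g''=2gg'-2\delta$, both $9(\tilde g_2'-2g\tilde g_2)$ and $9(g_1^2-\delta g_1')$ reduce to

$$
V^2(g')^2+4\delta Vgg'+(2V+4\delta^2)g'-5\delta g+1-5\delta^2V .
$$

Thus $g_2-\tilde g_2$ is a constant multiple of $\exp\bigl(2\int_0^\delta g\bigr)$. Since $g(\delta)<\delta$, this exponential is at least $e^{\delta^2}$ for $\delta\le0$.

On the other hand, $g_2$ and $\tilde g_2$ are polynomials in $\delta$ and in finitely many moments $\langle s^k\rangle$ at $h=0$. These moments are bounded for $\delta\le0$, because they are positive and

$$
\partial_\delta\langle s^k\rangle=\langle(s-M)(s^k-M^k)\rangle\ge0 .
$$

So $g_2-\tilde g_2$ grows at most polynomially as $\delta\to-\infty$, and it must vanish.

At $\lambda=\Theta(\gamma)$ and $\delta=\xi$, we have $g=\gamma$, $g'=0$ and $V=\gamma^2$. Therefore

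$$
9Q=-\gamma\xi^2-\frac{\gamma^3}2+\xi(1-\gamma^4)+\frac{\gamma^2(1+2\gamma\xi)^2}{4\xi}=\xi-\gamma\xi^2+\frac{\gamma^3}2+\frac{\gamma^2}{4\xi},
$$

as claimed. ∎

### The Steklov eigenvalue

Let $\Lambda(b,\nu)$ be the lowest magnetic Steklov eigenvalue, that is, the infimum of $\|(-i\nabla-\mathbf A)\psi\|^2_{L^2(\Omega)}/\|\psi\|^2_{L^2(\partial\Omega)}$. Define $\hat\alpha$ by $\Theta(-\hat\alpha)=0$. Since $\Theta(0)\ge0$, Lemma 3 gives $\hat\alpha=\xi(-\hat\alpha)>0$.

**Corollary 6.** *As $b\to+\infty$, uniformly in $\nu$,*

$$
\Lambda(b,\nu)=\hat\alpha\, b^{1/2}+\frac{1+\hat\alpha^2}3+\frac{\hat\alpha}{b^{1/2}}\Bigl[D\Bigl(\nu+\frac b2+\hat\alpha\, b^{1/2}+\frac{2\hat\alpha^2-1}6\Bigr)-\frac{5+2\hat\alpha^2}{36}\Bigr]+O(b^{-1}).
$$

*Proof.* By the definitions, $\mu(b,\nu,\gamma)\ge0$ if and only if $\gamma\ge-h\Lambda$. So (8) gives $\Lambda=-B(-\hat\alpha)/h$. Now apply (10) at $\tau=-\hat\alpha$, where $P=(1+\hat\alpha^2)/3$, $p=(2\hat\alpha^2-1)/6$ and $Q=\hat\alpha(5+2\hat\alpha^2)/36$. ∎

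This is an explicit form of the three-term Steklov expansion in [HKN]. The constant in our phase is $p=\mathcal C_0-\xi'P$, evaluated at $-\hat\alpha$. The phase $\eta(b,\nu)$ printed in the introduction of [HKN] has $\mathcal C_0+\xi'P$ instead. This appears to be a sign misprint, since the expansion of $\xi(\gamma(b,\nu))$ in Section 3.3 of that paper also gives the minus sign.
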